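\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{\bf Forcing a monochromatic clique minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
What is the least number $R(k;\ell)$ such that every $\ell$-edge-colouring of the complete graph on $R(k;\ell)$ vertices contains a monochromatic $K_k$-minor? The asymptotics as $k\to\infty$ are known for $\ell\leq3$, and when $\ell$ is sufficiently large in terms of $k$. Axenovich and Steiner asked what happens for fixed $\ell$. We prove that $R(k;\ell)/(k\sqrt{\ln k})$ converges for every fixed $\ell$, and we give a variational formula for the limit. We also show that there is a phase transition as the number of colours grows. If $k,\ell\to\infty$, then $R(k;\ell)/(\ell k\sqrt{\ln k})$ tends to $1/(2\sqrt{\ln 2})=0.600\ldots$ when $\ell\leq(\ln k)^{1/10}$, and to Thomason's constant $0.638\ldots$ when $\ell\geq(\ln k)^4$.
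\end{abstract}

\section{Introduction}

Two disjoint sets of vertices in a graph \emph{touch} if some edge joins them. A \emph{$K_k$-minor} in a graph $G$ is given by $k$ disjoint connected sets of vertices, called \emph{branch sets}, that pairwise touch. The \emph{Hadwiger number} $h(G)$ is the largest such $k$. This paper studies the least integer $n=R(k;\ell)$ such that, whenever the edges of $K_n$ are coloured with $\ell$ colours, one of the colour classes $G_1,\dots,G_\ell$ has a $K_k$-minor.

The corresponding density problem is well understood. Bollob\'as, Catlin and Erd\H{o}s \cite{BCE} showed that for fixed $p\in(0,1)$, with high probability,
\begin{equation}\label{Random}
h(G(n,p))=(1+o(1))\,n\sqrt{\ln(1/(1-p))/\ln n}.
\end{equation}
Kostochka \cite{Kostochka} and Thomason \cite{Thomason84} proved that the average degree needed to force a $K_k$-minor has order $k\sqrt{\ln k}$. Thomason \cite{Thomason01} later showed that it equals $(\alpha+o(1))k\sqrt{\ln k}$, where
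$$\alpha:=\max_{0<p<1}\frac{p}{\sqrt{\ln(1/(1-p))}}=0.638\ldots,$$
and the maximum is attained at $p=0.715\ldots$. Applying this to the largest colour class gives, for all $\ell$,
\begin{equation}\label{DensityBound}
R(k;\ell)\leq(\alpha+o(1))\,\ell k\sqrt{\ln k}.
\end{equation}
In all bounds on $R(k;\ell)$, the $o(1)$ term tends to $0$ as $k\to\infty$, uniformly over the stated range of $\ell$.

Axenovich and Steiner \cite{AS} began the systematic study of $R(k;\ell)$. They proved that
$$R(k;2)=(2\theta+o(1))\,k\sqrt{\ln k},\qquad\text{where }\ \theta:=\frac{1}{2\sqrt{\ln 2}}=0.600\ldots.$$
Using Wilson's decomposition theorem, they also showed that \eqref{DensityBound} is tight if $\ell$ is sufficiently large in terms of $k$. They asked for the asymptotic value of $R(k;\ell)$ when $\ell\geq3$ is fixed. Norin and Rahman \cite{NR} answered this question for $\ell=3$.

\subsection{Few Colours}

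Our first theorem covers every fixed $\ell$. It says that asymptotically optimal colourings are obtained by dividing the vertices into a bounded number of types, and then colouring each edge at random according to the types of its ends. We call such a rule a \emph{pattern}. Each pattern has an explicit \emph{value}, defined in Section~\ref{sec:General}, where the theorem is proved.

\begin{thm}\label{Fixed}
Fix $\ell\geq2$, and let $\lambda_\ell$ be the infimum of the values of all $\ell$-colour patterns. Then $\lambda_\ell>0$ and
$$R(k;\ell)=(\lambda_\ell^{-1}+o(1))\,k\sqrt{\ln k}.$$
\end{thm}

We do not evaluate $\lambda_\ell$ in closed form for any $\ell\geq4$, but we determine how it grows.

\begin{thm}\label{Few}
If $2\leq\ell\leq(\ln k)^{1/10}$ then
$$R(k;\ell)\leq(\theta+o(1))\,\ell k\sqrt{\ln k}.$$
If in addition $\ell\geq2q+2$ for a prime power $q$, then $R(k;\ell)\geq(\theta-o(1))\,2qk\sqrt{\ln k}$.
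\end{thm}

Thus $\theta(\ell-2)\leq\lambda_\ell^{-1}\leq\theta\ell$ whenever $\ell/2-1$ is a prime power. By the Prime Number Theorem, the upper bound in Theorem~\ref{Few} is tight whenever $\ell\to\infty$ within the stated range. In particular, \eqref{DensityBound} is not tight for any fixed $\ell$.

The upper bound follows from a sharp inequality of Nordhaus--Gaddum type. Sums of this form were studied by Hogben, Lin and Young \cite{HLY}.

\begin{thm}\label{Sum}
If $2\leq\ell\leq(\ln n)^{1/10}$, then the minimum of $h(G_1)+\dots+h(G_\ell)$ over all $\ell$-edge-colourings of $K_n$ equals $(2\sqrt{\ln2}+o(1))\,n/\sqrt{\ln n}$ as $n\to\infty$.
\end{thm}

Theorems~\ref{Few} and~\ref{Sum} are proved in Section~\ref{sec:Few}.

\subsection{Many Colours}

In contrast, polylogarithmically many colours suffice to attain \eqref{DensityBound}. We prove the following in Section~\ref{sec:Many}.

\begin{thm}\label{Many}
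If $\ell\geq(\ln k)^4$ then $R(k;\ell)=(\alpha+o(1))\,\ell k\sqrt{\ln k}$.
\end{thm}

The transition has a simple explanation. Each colour class essentially splits into highly connected blocks, and the blocks containing a vertex define its type. With few colours there are few types. If all the edges between two large types had the same colour, then they would contain a minor of linear order. So such edges must be shared by at least two colours, and the optimal density $0.715\ldots$ is out of reach. With many colours, every vertex can have its own type, and this obstacle disappears.

\section{Highly Connected Blocks}

Throughout Sections 2--5, $n$ is large and $\gamma:=(\ln n)^{-1/9}$. Say a graph is \emph{$n$-robust} if it has at most $n$ vertices, has minimum degree at least $\gamma n$, and remains connected after deleting any set of fewer than $\gamma^2n$ vertices. The next lemma is a standard decomposition.

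\begin{lem}\label{Blocks}
Every $n$-vertex graph $G$ has at most $1/\gamma$ disjoint vertex sets, called \emph{blocks}, such that each block induces an $n$-robust graph, and all but at most $3\gamma n^2$ edges of $G$ lie inside blocks.
\end{lem}

\begin{proof}
Start with the single set $V(G)$, and repeat the following steps, dropping empty sets. If a vertex has fewer than $\gamma n$ neighbours in its own set, then delete it. Otherwise, suppose that some set $B$ is disconnected by a set $X$ of fewer than $\gamma^2n$ vertices. Then delete $X$, and split $B\setminus X$ into two non-empty sets that do not touch. By the degree condition, both have at least $\gamma n/2$ vertices.

The sets that are created and never split are pairwise disjoint, so there are fewer than $2/\gamma$ splits. Hence at most $\gamma n^2+(2/\gamma)\gamma^2n^2$ edges are lost. The final sets induce $n$-robust graphs, so each has more than $\gamma n$ vertices.
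\end{proof}

\section{Minors in Graphs of Uneven Density}

For non-empty sets $A,B$ of vertices in a graph, let $d(A,B)$ be the proportion of pairs in $A\times B$ that are adjacent. Given $\eta\in(0,\frac1{16}]$, define $\psi:[0,1]\to\mathbb{R}$ by $\psi(x):=-\ln(1-x)$ for $x\leq1-\eta$, continued linearly with slope $1/\eta$. Then $\psi$ is convex, increasing and $(1/\eta)$-Lipschitz, and
\begin{equation}\label{Psi}
x\leq\psi(x)\leq x/\eta\qquad\text{and}\qquad(1-x)e^{\psi(x)}\leq1.
\end{equation}
Let $\cP$ be a family of disjoint vertex sets, called \emph{parts}. If $X$ and $Y$ are unions of parts, define
$$\Psi(X,Y):=\sum_{A\in\cP,\,A\subseteq X}\ \sum_{B\in\cP,\,B\subseteq Y}|A||B|\,\psi(d(A,B)).$$
Both upper bounds on $R(k;\ell)$ rest on the following lemma.

\begin{lem}\label{Heart}
Fix $\eps,\eta\in(0,\frac1{16}]$ and an integer $J\geq1$, and let $n$ be sufficiently large. Let $G$ be an $n$-robust graph with a family $\cP$ of at most $e^{1/\gamma}$ parts. Let $V_1,\dots,V_J$ be disjoint unions of parts, each with at least $\gamma n$ vertices, and let $c_{ij}:=\Psi(V_i,V_j)/(|V_i||V_j|)$. Suppose that $\sigma_1,\dots,\sigma_J\in(0,\gamma^{-1/2}]$ satisfy $\sigma_i\sigma_jc_{ij}\geq1$ for all $i,j$. Then
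$$h(G)\geq(1-\eps)\sum_{i=1}^J\frac{|V_i|}{\sigma_i\sqrt{\ln n}}.$$
\end{lem}

Here is an outline of the proof. We first set aside many small connected sets, each dominating almost all of $G$, much as in Alon, Krivelevich and Sudakov \cite{AKS}. We then cut $V_i$ at random into sets of about $\sigma_i\sqrt{\ln n}$ vertices, and make each of them connected by adding a dominating set. Following Thomason \cite{Thomason01} (see also Reed and Wood \cite{RW}), we use Markov's inequality to discard sets with too many non-neighbours, after which almost all pairs of sets touch. Branch sets of different sizes were used by Myers and Thomason \cite{MT}, and Myers \cite{Myers} showed that uneven density leads to larger minors. To measure this gain exactly, we count non-neighbours with exponential weights.

\begin{proof}[Proof of Lemma~\ref{Heart}]
Note that $\gamma\leq c_{ij}\leq1/\eta$ and $\sigma_i\geq\sqrt\eta$. Define
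$$\delta:=\eps/7,\qquad s_i:=\ceil{(1+3\delta)\sigma_i\sqrt{\ln n}},\qquad t_i:=\floor{(1-\delta)|V_i|/s_i},\qquad t:=\textstyle\sum_it_i.$$
Thus $s_i=O((\ln n)^{5/9})$ and $t=O(n/\sqrt{\ln n})$.

We first choose disjoint connected sets $D_1,\dots,D_t$, each containing a neighbour of all but at most $n/\ln n$ vertices of $G$. Suppose that at most $\gamma^2n/2$ vertices have been used so far. The unused vertices induce a connected graph $G'$, in which every vertex of $G$ has at least $\gamma n/2$ neighbours. So $G'$ has diameter at most $6/\gamma$. A given vertex is adjacent to none of $g:=\ceil{2\gamma^{-1}\ln\ln n}$ random vertices of $G'$ with probability at most $1/\ln n$. Hence some $g$ vertices of $G'$ dominate all but $n/\ln n$ vertices. Joining them by shortest paths in $G'$ gives the next set, which has at most $7g/\gamma$ vertices. Since
$$7tg/\gamma\leq n(\ln n)^{-5/18+o(1)}=o(\gamma^2n),$$
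all $t$ sets can be chosen, and their union $U$ has $o(\gamma^2n)$ vertices.

Let $V_i':=V_i\setminus U$ and $V':=\bigcup_iV_i'$. For $u\in V'$, let $P(u)$ be the part containing $u$, with $U$ removed. For $u,v\in V'$, define
$$c(u,v):=\psi\big(d(P(u),\{v\})\big).$$
Let $c_j(u)$ be the mean of $c(u,v)$ over $v\in V_j'$, and let $\bar c_{ij}$ be the mean of $c_j(u)$ over $u\in V_i'$. If removing $U$ decreases $|A||B|$ by $\Delta$ for two parts $A$ and $B$, then it decreases $|A||B|\psi(d(A,B))$ by at most $2\Delta/\eta$. By the convexity of $\psi$,
$$\bar c_{ij}\geq c_{ij}-O(|U|/(\gamma n))\geq(1-\delta)c_{ij}.$$

A \emph{tuple of class $i$} is a sequence $S$ of $s_i$ vertices in $V_i'$. For each $j$, let
$$f_j(S):=\frac1{|V_j'|}\sum_{v\in V_j'}\ \prod_{u\in S}\mathbf 1[uv\notin E(G)]\,e^{c(u,v)}.$$
Say $S$ is \emph{good} if:
\begin{itemize}
\item[(G1)] for each $u\in V'$, the mean of $c(u,v)$ over $v\in S$ is at least $c_i(u)-\delta\gamma$;
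\item[(G2)] for each $j$, the mean of $c_j(u)$ over $u\in S$ is at least $\bar c_{ij}-\delta\gamma$;
\item[(G3)] for each $j$, we have $f_j(S)\leq J/\delta$.
\end{itemize}

Choose the entries of $S$ independently and uniformly from $V_i'$. Since $c(u,v)$ depends on $u$ only through $P(u)$, properties (G1) and (G2) consist of at most $e^{1/\gamma}+J$ inequalities. By Hoeffding's inequality, each fails with probability at most $\exp(-2\delta^2\gamma^2\eta^2s_i)=\exp(-\Omega((\ln n)^{5/18}))$. So (G1) and (G2) hold with probability $1-o(1)$. By \eqref{Psi}, for each $v$, the mean of $\mathbf 1[uv\notin E(G)]e^{c(u,v)}$ over the vertices $u$ in any one part is at most $1$. Thus $\EE f_j(S)\leq1$, and (G3) fails with probability at most $\delta$.

If $S$ and $S'$ are good tuples of classes $i$ and $j$, then by (G1) for $S'$ and (G2) for $S$,
$$\sum_{u\in S}\sum_{v\in S'}c(u,v)\geq s_is_j(\bar c_{ij}-2\delta\gamma)\geq(1-3\delta)s_is_jc_{ij}\geq(1+2\delta)\ln n.$$
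Now fix a good tuple $S$, and choose $S'$ at random. The probability that $S'$ is good and has no edge to $S$ is at most
$$n^{-1-2\delta}\ \EE\prod_{v\in S'}\prod_{u\in S}\mathbf 1[uv\notin E(G)]\,e^{c(u,v)}=n^{-1-2\delta}f_j(S)^{s_j}\leq\frac1n,$$
where the last step uses (G3) and $s_j=o(\ln n)$.

Finally, choose $t_i$ tuples of class $i$ for each $i$, uniformly at random subject to all their entries being distinct. Call them $S_1,\dots,S_t$. For an event concerning one or two tuples, this change of distribution increases the probability by a factor of at most $1+o(1)$. Discard $S_a$ if it is not good, or if one of its vertices has no neighbour in $D_a$. The latter event has probability $O(\max_is_i/(\gamma\ln n))=o(1)$. Then discard one tuple from each remaining pair that does not touch.

The expected number of discarded tuples is at most $(\delta+o(1))t+2t^2/n\leq2\delta t$. For the tuples that remain, the sets $S_a\cup D_a$ are disjoint, connected and pairwise touching. Hence $h(G)\geq(1-2\delta)t$, which implies the lemma.
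\end{proof}

Suppose that $\cP$ partitions $V:=V(G)$. Take $J=1$ and $V_1=V$. Then $c_{11}\geq d(V,V)\geq\gamma$, so we may take $\sigma_1=c_{11}^{-1/2}$. This gives
\begin{equation}\label{Uniform}
h(G)\geq(1-\eps)\sqrt{\Psi(V,V)/\ln n}.
\end{equation}

\section{Linear Bounds for Few Colours}\label{sec:Few}

In this section $\eta=\frac1{16}$. The next lemma says that the cheapest way to colour a set of edges is to share it equally between two colours.

\begin{lem}\label{Share}
If $x_0,\dots,x_\ell\geq0$ have sum $1$, then $\sum_i\sqrt{\psi(x_i)}\geq2w$, where $w:=\sqrt{\ln2}$.
\end{lem}

\begin{proof}
If some $x_i\geq\frac{15}{16}$ then $\psi(x_i)\geq\ln16=4w^2$, and we are done. Otherwise $\sqrt{\psi(x_i)}=g(x_i)$ for all $i$, where $g(x):=\sqrt{-\ln(1-x)}$. On $(0,\frac12]$, the function $(g(x)/x)^2=\sum_{j\geq1}x^{j-2}/j$ has derivative at most $-4+2$, so $g(x)/x$ is decreasing. If every $x_i\leq\frac12$, then $g(x_i)\geq2wx_i$ and we are done.

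Now assume that $x_0>\frac12$. Then $\sum_{i\geq1}g(x_i)\geq g(1-x_0)$. The numbers $a:=g(x_0)$ and $b:=g(1-x_0)$ satisfy $e^{-a^2}+e^{-b^2}=1$. Suppose that $a+b<2w$. Write $b=w-z$, so that $|z|\leq w$ and $a<w+z$. Then
$$1>e^{-(w+z)^2}+e^{-(w-z)^2}=e^{-z^2}\cosh(2wz).$$
However, $y^{-2}\ln\cosh y$ is decreasing for $y>0$, and $\cosh(2w^2)=\frac{17}8>e^{w^2}$. Thus $\ln\cosh(2wz)\geq z^2$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sum}]
By \eqref{Random}, the claimed value is attained by a random colouring that uses only two of the colours. For the lower bound, fix $\eps>0$ and apply Lemma~\ref{Blocks} to each $G_i$. Two vertices have the same \emph{type} if, for each $i$, they lie in the same block of $G_i$ or both lie in none. There are at most $(1+1/\gamma)^\ell\leq e^{1/\gamma}$ types.

If $u$ and $v$ lie in a common block of $G_i$, let $W_i(u,v)$ be the density of $G_i$ between the types of $u$ and $v$. Otherwise let $W_i(u,v):=0$. Define $W_0:=1-\sum_{i\geq1}W_i\geq0$. At most $3\gamma\ell n^2=o(n^2)$ edges lie in no block of their own colour, so $W_0$ has mean $o(1)$.

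Let $B$ be a block of $G_i$. By \eqref{Uniform}, with the types as parts, and by Cauchy--Schwarz,
$$|B|\,h(G_i)\sqrt{\ln n}\ \geq\ (1-\eps)|B|\Big(\sum_{u,v\in B}\psi(W_i(u,v))\Big)^{1/2}\geq\ (1-\eps)\sum_{u,v\in B}\sqrt{\psi(W_i(u,v))}.$$
Sum over all blocks of all colours. By Lemma~\ref{Share} and since $\psi(x)\leq16x$,
$$n\sqrt{\ln n}\,\sum_{i=1}^\ell h(G_i)\geq(1-\eps)\sum_{u,v}\Big(2\sqrt{\ln2}-4\sqrt{W_0(u,v)}\Big)=(1-\eps)\big(2\sqrt{\ln2}-o(1)\big)n^2.\qedhere$$
\end{proof}

The lower bound in Theorem~\ref{Few} adapts the affine plane colourings used for monochromatic components by Gy\'arf\'as \cite{Gyarfas}.

\begin{proof}[Proof of Theorem~\ref{Few}]
Fix $\eps>0$ and let $n:=\ceil{(1+\eps)\theta\ell k\sqrt{\ln k}}$. Then $\ln n=(1+o(1))\ln k$. By Theorem~\ref{Sum}, every $\ell$-edge-colouring of $K_n$ has a colour with $h(G_i)\geq(1-o(1))n/(\theta\ell\sqrt{\ln n})\geq k$. This proves the upper bound.

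By \eqref{Random}, for some $N=(2\theta-o(1))k\sqrt{\ln k}$ there is a $2$-edge-colouring of $K_N$ with no monochromatic $K_k$-minor. Replace each point of the affine plane of order $q$ by $\floor{N/q}$ vertices, and assign two colours to each of the $q+1$ directions. On the vertices of each line, place a restriction of the above colouring, using the two colours of its direction. An edge between distinct points takes its colour from the line through them. An edge within one point takes its colour from the line through that point in some fixed direction. Each colour class is a disjoint union of $K_k$-minor-free graphs, and there are $(1-o(1))qN$ vertices.
\end{proof}

\section{General Result for a Fixed Number of Colours}\label{sec:General}

An \emph{$\ell$-colour pattern} consists of a finite set $T$ of \emph{types}, positive weights $(x_a)_{a\in T}$ with sum $1$, and symmetric functions $W_1,\dots,W_\ell:T^2\to[0,1)$ with $\sum_iW_i=1$. The \emph{cost matrix} of colour $i$ is $C_i(a,b):=-\ln(1-W_i(a,b))$. The \emph{components} of colour $i$ are the components of the graph on $T$ in which $ab$ is an edge if $W_i(a,b)>0$.

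For $B\subseteq T$ and a non-negative matrix $C$, let $H(B,C)$ be the supremum of $\sum_jm_j$ over all finite (possibly empty) systems of numbers $m_j>0$ and vectors $y_j\in\mathbb{R}_{\geq0}^B$ such that
\begin{equation}\label{System}
\sum_jm_jy_j(a)\leq x_a\ \text{ for all }a\in B,\qquad y_j^{\mathsf T}Cy_{j'}\geq1\ \text{ for all }j,j'\text{ (including }j=j').
\end{equation}
One should think of $m_jn/\sqrt{\ln n}$ branch sets, each with $y_j(a)\sqrt{\ln n}$ vertices of type $a$. The \emph{value} of the pattern is the maximum of $H(B,C_i)$ over all colours $i$ and all components $B$ of colour $i$. For example, the two-colour pattern with one type and $W_1=W_2=\frac12$ has value $\sqrt{\ln2}$. Write $|y|$ for the sum of the entries of a vector $y$.

\begin{lem}\label{Construct}
If some $\ell$-colour pattern has value $\lambda$, then $K_n$ has an $\ell$-edge-colouring with $h(G_i)\leq(\lambda+o(1))n/\sqrt{\ln n}$ for all $i$.
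\end{lem}

\begin{proof}
Take $n$ vertices, at most $\ceil{x_an}$ of them of type $a$. Independently give each edge between types $a$ and $b$ colour $i$ with probability $W_i(a,b)$. Fix a small $\eps>0$ and let $\tau:=\ceil{n^{1-\eps}}$. The \emph{profile} of a vertex set is the vector that counts its vertices of each type. Say a set is \emph{small} if it has at most $\sqrt{\ln n}/\eps$ vertices. Small sets have $n^{o(1)}$ possible profiles.

Disjoint sets with profiles $z$ and $z'$ fail to touch in $G_i$ with probability $\exp(-z^{\mathsf T}C_iz')$. Suppose that $z^{\mathsf T}C_iz'<(1-2\eps)\ln n$. Given $2\tau$ disjoint small sets, half with each profile, the probability that each set in the first half touches each set in the second half is at most $\exp(-\tau^2n^{2\eps-1})\leq\exp(-\tau n^\eps)$. There are $\exp(O(\tau(\ln n)^{3/2}))$ choices for the sets. So we may fix a colouring in which this happens for no colour and no such pair of profiles.

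Consider a clique minor in $G_i$. It uses only the types in one component $B$ of colour $i$. Discard the at most $\eps n/\sqrt{\ln n}$ branch sets that are not small. Also discard the $o(n/\sqrt{\ln n})$ branch sets whose profile occurs fewer than $2\tau$ times. Say the remaining profiles are $z_j$, with multiplicities $t_j$. Let $s:=\sqrt{(1-2\eps)\ln n}$. Then $y_j:=z_j/s$ and $m_j:=t_js/((1+\eps)n)$ satisfy \eqref{System}. Hence $\sum_jt_j\leq(1+\eps)\lambda n/s$. The lemma follows since $\eps$ is arbitrary.
\end{proof}

\begin{lem}\label{Extract}
Fix $\ell\geq2$ and $\lambda>0$. Suppose that for infinitely many $n$, some $\ell$-edge-colouring of $K_n$ has $h(G_i)\leq\lambda n/\sqrt{\ln n}$ for all $i$. Then $\lambda_\ell\leq\lambda$.
\end{lem}

\begin{proof}
Fix a positive integer $m$, and apply Lemma~\ref{Blocks} to each $G_i$. A block is \emph{large} if it has at least $n/m$ vertices. Group the other blocks of $G_i$, together with the vertices in no block, into \emph{bundles} of at most $2n/m$ vertices, so that all but one bundle have at least $n/m$ vertices. The large blocks and bundles are the \emph{cells} of colour $i$. There are at most $m+1$ of them. Number them, and let the type of a vertex be the list of the $\ell$ cells that contain it.

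Pass to a subsequence of $n$ on which each numbered cell is always a large block or always a bundle, and the proportion of vertices of type $a$ tends to a limit $x_a$. Let $T:=\{a:x_a>0\}$. We may also assume that for $a,b\in T$, the density of $G_i$ between types $a$ and $b$ tends to a limit $W_i(a,b)$. Then $\sum_iW_i=1$. Only $o(n^2)$ edges of $G_i$ lie outside its blocks. So $W_i(a,b)=0$ unless $a$ and $b$ lie in the same cell of colour $i$.

Suppose that $W_i(a,b)=1$. Then almost all pairs of vertices of types $a$ and $b$ lie in a common block of $G_i$. So a single block contains almost all vertices of these types. Applying \eqref{Uniform} to this block gives $\lambda^2\geq\frac12x_ax_b\ln(1/\eta)$ for every $\eta$, which is impossible. Hence $W_i<1$ for all $i$, and we have a pattern.

Next we show that $H(B,C_i)\leq\lambda$ if $B$ is the set of types in a large block of $G_i$. Take a system satisfying \eqref{System}, a small $\eps>0$, and $\eta$ such that $W_i<1-\eta$. Within each type $a\in B$, choose disjoint random sets of sizes $\floor{(1-\eps)m_jy_j(a)n}$, one for each $j$. The non-empty sets form a family $\cP$ of parts. By Chebyshev's inequality, we may assume that the density between parts of types $a$ and $b$ tends to $W_i(a,b)$. Let $V_j$ be the union of the parts with index $j$. Then
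$$\frac{|V_j|}{n}\to(1-\eps)m_j|y_j|\qquad\text{and}\qquad\frac{\Psi(V_j,V_{j'})}{|V_j||V_{j'}|}\to\frac{y_j^{\mathsf T}C_iy_{j'}}{|y_j||y_{j'}|}\geq\frac1{|y_j||y_{j'}|}.$$
Lemma~\ref{Heart} with $\sigma_j:=(1+\eps)|y_j|$ gives $\lambda\geq(1-3\eps)\sum_jm_j$, as required.

It remains to control the bundles, which we do by capping the costs. Fix $\zeta\in(0,\frac14)$. Whenever $W_i(a,b)>1-\zeta$, choose another colour $i'$ with $W_{i'}(a,b)>0$, and move probability $\zeta$ from $i$ to $i'$. The components do not change, so each lies within a cell. The new costs $C_i'$ are at most $\ln(1/\zeta)$, and $C_i'\leq C_i+2\zeta$ entrywise.

Consider a system satisfying \eqref{System} for $C_i'$ and a cell $B$. If $B$ is a bundle, then $|y_j|\geq(\ln(1/\zeta))^{-1/2}$ for each $j$, and so $\sum_jm_j\leq(2/m)\sqrt{\ln(1/\zeta)}$. Now say $B$ is a large block. The vectors with $|y_j|>\zeta^{-1/4}$ contribute at most $\zeta^{1/4}$ to $\sum_jm_j$. The other vectors satisfy $y_j^{\mathsf T}C_iy_{j'}\geq1-2\sqrt\zeta$, so after rescaling they form a system for $C_i$. Therefore
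$$\lambda_\ell\leq\max\Big\{\frac2m\sqrt{\ln(1/\zeta)},\ \ \zeta^{1/4}+\lambda\big(1-2\sqrt\zeta\big)^{-1/2}\Big\}.$$
Let $m\to\infty$ and then $\zeta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Fixed}]
By Lemmas~\ref{Construct} and~\ref{Extract}, the minimum of $\max_ih(G_i)$ over all $\ell$-edge-colourings of $K_n$ equals $(\lambda_\ell+o(1))n/\sqrt{\ln n}$. By Theorem~\ref{Sum}, $\lambda_\ell>0$. The result follows, since $R(k;\ell)$ is the least $n$ for which this minimum is at least $k$.
\end{proof}

\section{A Construction with Many Colours}\label{sec:Many}

We need an analogue of \eqref{Random} for certain random intersection graphs. Fix $\mu\in(0,1]$ and a non-decreasing function $\phi:\{0,1,\dots\}\to[0,1]$. Let $\rho$ be the mean of $\phi$ under the Poisson distribution with mean $\mu$, and assume that $0<\rho<1$. Let $N$ be large, and let $Q$ and $L$ be integers with
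$$Q\geq(\ln N)^{3.9}\qquad\text{and}\qquad\mu Q\leq L\leq Q.$$
A \emph{word} is an element of $\{1,\dots,Q\}^L$. Let $X(a,b)$ be the number of positions in which words $a$ and $b$ agree. A list of words is \emph{generic} if any two of them agree in at most $\ln N$ positions.

The random graph $G(N,Q,L,\phi)$ has $N$ vertices, each with an independent uniformly random word. Given the words, two vertices with words $a$ and $b$ are \emph{non-adjacent} with probability $\phi(X(a,b))$, independently for all pairs. The next lemma shows that one random word behaves as expected with very high probability.

\begin{lem}\label{OneWord}
Fix $\eps>0$ and $\rho_1\in(0,\rho)$, and let $1\leq s\leq\sqrt{\ln N}/\eps$. Let $\cA$ be obtained by dividing a generic list of words into $s$-tuples $A=(a_1,\dots,a_s)$. Let $w:\cA\to[0,1]$ have total weight $W\geq N^\eps$. If $N$ is sufficiently large, then with probability at least $1-\exp(-(\ln N)^{1.6})$, a random word $b$ satisfies
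$$\sum_{A\in\cA}w(A)\prod_{u=1}^s\phi(X(a_u,b))\geq\rho_1^sW.$$
\end{lem}

\begin{proof}
Choose a large integer $\Lambda$, and then $\delta\in(0,\frac1{5\Lambda})$, such that
\begin{equation}\label{Truncate}
\sum_{x=0}^\Lambda e^{-\mu}\,\frac{\big((1-\Lambda\delta)(1-5\delta)\mu\big)^x}{x!}\,\phi(x)\geq\rho_1.
\end{equation}
Let $M:=\ceil{s/\delta}$, $\xi:=(1-5\delta)\mu/M$ and $K:=(\ln N)^{1.7}$. Choose $M$ disjoint sets of positions, called \emph{windows}, each of size $m:=\floor{\mu Q/M}=\Omega((\ln N)^{3.4})$.

\begin{claim}
Let $I$ be a window, let $\emptyset\neq Y\subseteq\{1,\dots,s\}$, and let $w':\cA\to[0,1]$ have total weight $W'\geq N^{\eps/2}$. Say $A$ is \emph{hit} if $b$ agrees with $a_u$ at some position of $I$ for some $u\in Y$. With probability $1-e^{-\Omega(K)}$, the hit tuples have total $w'$-weight at least $|Y|\xi W'$.
\end{claim}

To prove the claim, let $p_0:=|Y|\mu/M\leq\delta$ and $r:=\ceil{KM/|Y|}$. First fix $r$ distinct tuples, and consider their $r|Y|\leq2KM$ words with index in $Y$. A pair (position, symbol) is \emph{private} if it occurs in exactly one of these words. By genericity, each word has at most $2KM\ln N=o(m)$ pairs that are not private. So each tuple has at least $(1-\delta)|Y|m$ private pairs in $I$, and $b$ contains one of them with probability at least
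$$1-\exp(-(1-\delta)|Y|m/Q)\geq(1-3\delta)p_0.$$
These $r$ events are negatively associated, so Chernoff's inequality applies.\footnote{We use three facts from Dubhashi and Ranjan \cite{DR}. The indicators of the events $\{b_j=\sigma\}$, over all positions $j$ and symbols $\sigma$, are negatively associated. So are increasing functions of disjoint sets of these indicators. Sums of negatively associated indicators satisfy the Chernoff--Hoeffding bounds.} Thus fewer than $(1-4\delta)rp_0$ of the tuples are hit with probability at most $\exp(-\delta^2\mu K/2)$.

Now sample $r$ tuples independently, with probabilities proportional to $w'$. They are distinct with probability at least $1-r^2/W'=1-o(1)$. Suppose that $b$ violates the claim, so that the hit tuples have weight less than $(1-5\delta)p_0W'$. By Markov's inequality, with probability at least $\delta$, fewer than $(1-4\delta)rp_0$ of the samples are hit. Hence $b$ violates the claim with probability at most $(2/\delta)\exp(-\delta^2\mu K/2)$. This proves the claim.

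Consider independent trials, each of which returns each $u\in\{1,\dots,s\}$ with probability $\xi$, and otherwise returns nothing. Let $\pi_i(x)$ be the probability that the first $i$ trials return each $u$ exactly $x_u$ times. If $i\leq M$ and $\pi_i(x)>0$, then $\pi_i(x)\geq\xi^M=N^{-o(1)}$.

We reveal $b$ one window at a time. After $i$ windows, we maintain a decomposition $w=\sum_xw_x$ into non-negative functions such that:
\begin{itemize}
\item[(i)] $w_x$ has total weight $\pi_i(x)W$, and
\item[(ii)] if $w_x(A)>0$, then for each $u$, the words $a_u$ and $b$ agree in at least $x_u$ positions of the first $i$ windows.
\end{itemize}
Start with $w_0=w$. To take a step, apply the claim to the next window, for every $Y$ and every non-zero $w_x$. Its conclusions form Hall's condition for the following fractional assignment. For each $u$, we take from $w_x$ a portion of total weight $\xi\pi_i(x)W$, supported on tuples for which $a_u$ agrees with $b$ in this window. Transfer this portion to the vector obtained from $x$ by increasing $x_u$ by $1$. Doing this for all $x$ simultaneously maintains (i) and (ii). The claim is used at most $M(M+1)^s2^s=N^{o(1)}$ times, so all the steps succeed with the required probability.

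Since $\phi$ is non-decreasing, the sum in the lemma is then at least $W\sum_x\pi_M(x)\prod_u\phi(x_u)$. If every $x_u\leq\Lambda$, then $|x|\leq\Lambda\delta M$. Since $s\xi\leq\delta$,
$$\pi_M(x)=\frac{M!}{(M-|x|)!}\cdot\frac{\xi^{|x|}(1-s\xi)^{M-|x|}}{\prod_ux_u!}\ \geq\ \prod_{u=1}^se^{-\mu}\,\frac{((1-\Lambda\delta)M\xi)^{x_u}}{x_u!}.$$
The lemma now follows from \eqref{Truncate}.
\end{proof}

\begin{lem}\label{Intersection}
Fix $\eps>0$. If $N$ is sufficiently large, then with probability at least $1-N^{-3}$,
$$h(G(N,Q,L,\phi))\leq(1+\eps)N\sqrt{\ln(1/\rho)/\ln N}.$$
\end{lem}

\begin{proof}
Two random words agree in at least $j$ positions with probability at most $\binom LjQ^{-j}\leq1/j!$. So the $N$ words are generic with probability at least $1-N^{-4}$. Fix a small $\delta>0$ and $\rho_1<\rho$, and let
$$s:=\Big\lfloor\sqrt{(1-2\delta)\ln N/\ln(1/\rho_1)}\Big\rfloor\qquad\text{and}\qquad\tau:=\floor{\delta N/(2s)}.$$
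Then $\tau\rho_1^{s^2}\geq N^\delta$. Taking $\delta$ small and $\rho_1$ close to $\rho$, it suffices to exclude a clique minor with at least $(1+\delta)N/s$ branch sets. Such a minor has $2\tau$ branch sets of size at most $s$. Enlarging them gives disjoint $s$-sets $A_1,\dots,A_\tau,B_1,\dots,B_\tau$ such that every $A_i$ touches every $B_j$.

Fix such sets in advance, and condition on a generic choice of words for the $A_i$. Reveal the $s$ words of $B_1$ in turn. Start with weight $1$ on each $A_i$. When a word $b$ is revealed, multiply the weight of $A_i$ by the product of $\phi(X(a,b))$ over the words $a$ of $A_i$. By Lemma~\ref{OneWord}, the final total weight is at least $\tau\rho_1^{s^2}\geq N^\delta$, except with probability at most $s\exp(-(\ln N)^{1.6})$. The final weight of $A_i$ is the conditional probability that $A_i$ does not touch $B_1$, and these events are conditionally independent. Hence $B_1$ touches every $A_i$ with probability at most
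$$s\exp(-(\ln N)^{1.6})+\exp(-N^\delta)\leq\exp(-(\ln N)^{1.55}).$$
The same holds independently for each $B_j$. There are at most $N^{2\tau s}=\exp(O(\tau(\ln N)^{1.5}))$ choices for the sets, so the union bound completes the proof.
\end{proof}

We now overlay an affine plane with random partitions, so that every block has the optimal density. As suggested in \cite{AS} for a different construction, a few spare colours absorb the leftover edges.

\begin{proof}[Proof of Theorem~\ref{Many}]
By \eqref{DensityBound}, only the lower bound is needed. Let $p=0.715\ldots$ attain the maximum in the definition of $\alpha$. Define $\mu:=(1-p)/p<\frac12$ and $\kappa:=\ln(1/p)/\mu\leq1$. Fix a small $\eps>0$, and choose a prime $q$ with $(1-3\eps)p\ell\leq q\leq(1-2\eps)p\ell$. Let
$$L:=\ceil{\mu q},\qquad N:=\Big\lfloor(1-\eps)k\sqrt{\ln k/\ln(1/(1-p))}\Big\rfloor,\qquad n:=\floor{(1-\eps)qN}.$$
Note that $q\geq(\ln N)^{3.9}$ for large $k$.

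Independently give each vertex of $K_n$ a random point in the affine plane of order $q$, and a random word in $\{1,\dots,q\}^{L+1}$. We use one colour for each of the $q+1$ directions, and one for each of the $L+1$ positions. For each edge $uv$, each position in which the words of $u$ and $v$ agree \emph{claims} $uv$ independently with probability $\kappa$. A claimed edge takes the colour of a uniformly random claimant. An unclaimed edge takes the direction of the line through the points of $u$ and $v$, or some fixed direction if these points coincide.

Each colour has $q$ disjoint \emph{blocks} that together contain all its edges. For a direction, a block consists of the vertices on one line. For a position, a block consists of the vertices with one given symbol in that position. Say a block is \emph{bad} if it has more than $N$ vertices, or contains a $K_k$-minor in its own colour.

Condition on the vertex set of a block, and suppose that it has at most $N$ vertices. For a direction, the graph in that colour is distributed as a subgraph of $G(N,q,L+1,\phi_1)$. For a position, it is distributed as an induced subgraph of $G(N,q,L,\phi_2)$. Here
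$$\phi_1(x):=1-(1-\kappa)^x\qquad\text{and}\qquad\phi_2(x):=1-\kappa\,\EE\frac1{1+\mathrm{Bin}(x,\kappa)}.$$
Both functions are non-decreasing. Their means under the Poisson distribution with mean $\mu$ are $1-e^{-\kappa\mu}$ and $1-(1-e^{-\kappa\mu})/\mu$, and both equal $1-p$. By Lemma~\ref{Intersection} and the choice of $N$, the block is bad with conditional probability at most $N^{-3}$.

The size $Z$ of a block is binomial with mean at most $(1-\eps)N$, so $\EE(Z^2\mathbf 1[Z>N])=e^{-\Omega(N)}$. There are $q+L+2\leq q/p+3\leq(1-\eps)\ell$ colours so far, and hence at most $\ell q$ blocks. Let $F$ be the graph formed by the edges that lie in a bad block of their own colour. Then $\EE|E(F)|\leq2\ell q/N$. Fix an outcome with at most this many edges.

Delete the at most $8q/(\eps N)=o(n)$ vertices of degree greater than $\eps\ell/2$ in $F$. Greedily recolour the remaining edges of $F$ with at most $\eps\ell$ new colours, so that each new colour is a matching. Now at most $\ell$ colours are used, and none contains a $K_k$-minor. Therefore
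$$R(k;\ell)\geq(1-o(1))n\geq(1-6\eps)\,\alpha\ell k\sqrt{\ln k}$$
for large $k$, as required.
\end{proof}

\section{Open Problems}

Our results leave the following questions unanswered.

\begin{itemize}
\item Where between $(\ln k)^{1/10}$ and $(\ln k)^4$ does the constant change from $\theta$ to $\alpha$? We have not optimised either exponent. The number of possible types reaches $k$ when $\ell=(\ln k)^{1+o(1)}$, which suggests that the transition occurs there.

\item Is the infimum defining $\lambda_\ell$ always attained by a pattern? What is $\lambda_4$?

\item Is $\theta\ell-\lambda_\ell^{-1}$ bounded? By Theorem~\ref{Few}, it lies in $[0,2\theta]$ whenever $\ell/2-1$ is a prime power.

\item What are the analogues of Theorems~\ref{Few} and~\ref{Many} when $K_k$ is replaced by a sparse graph? Axenovich and Steiner \cite{AS} raised the case of two colours.
\end{itemize}

\end{document}
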